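\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbf E}
\newcommand{\dd}{\mathrm d}
\newcommand{\bX}{\overline X}
\newcommand{\bV}{\overline V}
\newcommand{\bD}{\overline D}
\newcommand{\brho}{\overline\rho}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\CC}{C_{\rm Chaos}}

\title{A short proof of uniform-in-time propagation of chaos\\ for the Cucker--Smale model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
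We give a short, self-contained proof of the theorem of Gerber and Vaes that the Cucker--Smale model propagates chaos at the Monte Carlo rate, uniformly in time, when the interaction is strong enough.
The proof rests on one inequality for linear alignment equations.
Applied to diameters, it confines both the particle system and its mean-field limit.
Applied to standard deviations, it bounds the distance between them.
The constant is explicit, and the supremum in time can be taken inside the expectation.
\end{abstract}

\section{Introduction}

\subsection{The particle system and the mean-field process}

Let $K>0$ and let $\psi\colon[0,\infty)\to(0,1]$ be non-increasing and Lipschitz continuous with constant $L_\psi$.
(A rate given only on $(0,\infty)$ is extended by continuity.)
The Cucker--Smale model~\cite{CS} with $J$ particles is
\begin{equation}\label{eq:particles}
\dot X^j_t=V^j_t,\qquad
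\dot V^j_t=\frac KJ\sum_{k=1}^J\psi\bigl(|X^j_t-X^k_t|\bigr)\bigl(V^k_t-V^j_t\bigr),
\end{equation}
where the initial states $(X^j_0,V^j_0)$ are independent with law $\brho_0\in\mathcal P(\R^d\times\R^d)$.
With $H(x,v)=\psi(|x|)v$, and $\star$ denoting convolution on $\R^{2d}$, the corresponding mean-field process solves
\begin{equation}\label{eq:meanfield}
\frac{\dd\bX_t}{\dd t}=\bV_t,\qquad
\frac{\dd\bV_t}{\dd t}=-K(H\star\brho_t)(\bX_t,\bV_t),\qquad
\brho_t={\rm Law}(\bX_t,\bV_t).
\end{equation}
We compare the two dynamics under the same hypothesis as in~\cite[Assumption~1.1]{GV}.

\begin{assumption}\label{ass}
The law $\brho_0$ is compactly supported, and the diameters $D_X$ and $D_V$ of the supports of its position and velocity marginals satisfy
$D_V<K\int_{D_X}^\infty\psi(s)\,\dd s$.
\end{assumption}

\subsection{Literature review}

\paragraph{Flocking.}
Conditions such as Assumption~\ref{ass} go back to Ha and Liu~\cite{HL}, who built a Lyapunov functional from a primitive of $\psi$.
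Flocking for the kinetic equation is studied in~\cite{CFRT}.
Motsch and Tadmor~\cite{MT} obtain contraction of diameters from Dobrushin's coefficient of ergodicity.
This link with Markov chains is also used in~\cite{Cotil}, and contraction of consensus dynamics in general seminorms is treated in~\cite{DSBV}.

\paragraph{Estimates that grow with time.}
Propagation of chaos on bounded time intervals was quantified in~\cite{BCC,NP}.
For non-integrable $\psi$, Nguyen and Shvydkoy~\cite{NS} combined exponential flocking with an energy estimate for the synchronous coupling~\cite{Sznitman}, and obtained an error of order $t/\sqrt J$ without recentering.

\paragraph{Uniform-in-time estimates.}
Ha, Kim and Zhang~\cite{HKZ} proved that~\eqref{eq:particles} is stable uniformly in time, and deduced a qualitative mean-field limit.
Gerber and Vaes~\cite{GV} then obtained the uniform rate $J^{-1/2}$ for the recentered particles.
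They restart~\eqref{eq:particles} from the mean-field particles at every integer time and sum the resulting errors.
More recently, Carrillo, Choi and Tadmor~\cite{CCT} proved a uniform stability estimate between the particle system and a continuum Lagrangian equation.
Kldiashvili, Rossi and Trussardi~\cite{KRT} obtained the uniform rate $J^{-1/2}$ for the related Motsch--Tadmor model, with an influence function bounded below, by a direct energy estimate on weighted variances of the coupling error.
The arguments of~\cite{NS,KRT} are the closest to ours.

\subsection{Contribution and organization}

We give a simpler proof of~\cite[Theorem~2.2]{GV}.
The main observation is that the velocities and the velocity errors solve the same linear equation, without and with a source term respectively, and that a single $L^1$-in-time estimate for this equation is all one needs about either.
No flocking, stability or finite-time result is quoted, and exponential decay is never used.

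The theorem is stated in Section~\ref{sec:main} and the linear estimate in Section~\ref{sec:aux}.
They are proved in Sections~\ref{sec:proof} and~\ref{sec:auxproofs}, respectively.

\section{Main result}\label{sec:main}

\paragraph{Preliminaries.}
Let $(\bX^j_t,\bV^j_t)$ be the solution of~\eqref{eq:meanfield} started at $(X^j_0,V^j_0)$.
These $J$ processes are i.i.d.
For a family $u=(u^1,\dots,u^J)$ of vectors, put $\Delta u^j=u^j-\frac1J\sum_ku^k$, and let $\mathcal R^J$ denote the pushforward of measures on $\R^{2dJ}$ by $\Delta$.
We write $\rho^J_t$ for the joint law of the particles, and $W_2$ for the Wasserstein distance on $\R^{2dJ}$ associated with the norm $(\frac1J\sum_j|z^j|^2)^{1/2}$.
Under Assumption~\ref{ass} we can define $x_\infty\in[D_X,\infty)$, $\ell\ge0$ and $\alpha>0$ by
\begin{equation}\label{eq:constants}
K\int_{D_X}^{x_\infty}\psi(s)\,\dd s=D_V,\qquad
\ell=x_\infty-D_X,\qquad
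\alpha=K\psi(x_\infty).
\end{equation}

\begin{theorem}[Uniform-in-time chaos at the Monte Carlo rate]\label{thm:main}
Let Assumption~\ref{ass} hold, and set
\[
\CC=K\ell\,\max\{1,\alpha^{-1}\}\exp\bigl(\sqrt2\,KL_\psi\ell/\alpha\bigr).
\]
Then, for every $J\ge1$,
\begin{equation}\label{eq:sup}
\E\biggl[\,\sup_{t\ge0}\frac1J\sum_{j=1}^J
\Bigl(|\Delta X^j_t-\Delta\bX^j_t|^2+|\Delta V^j_t-\Delta\bV^j_t|^2\Bigr)\biggr]\le\frac{\CC^2}{J}.
\end{equation}
In particular, for all $t\ge0$ and $1\le j\le J$,
\begin{equation}\label{eq:GV}
\E\Bigl[|\Delta X^j_t-\Delta\bX^j_t|^2+|\Delta V^j_t-\Delta\bV^j_t|^2\Bigr]\le\frac{\CC^2}{J},
\qquad
W_2\bigl(\mathcal R^J\rho^J_t,\mathcal R^J\brho_t^{\otimes J}\bigr)\le\frac{\CC}{\sqrt J}.
\end{equation}
\end{theorem}

The bounds~\eqref{eq:GV} are the conclusions of~\cite[Theorem~2.2]{GV}.
The distance on $\R^{2dJ}$ displayed there is no larger than ours, so the Wasserstein bound holds for it too.

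\begin{remark}[Comparison with earlier proofs]
The proof in~\cite{GV} joins three results by a telescoping sum: finite-time propagation of chaos, uniform stability, and exponential concentration of the mean-field velocity.
The first two each need an energy estimate, and the last two rest on flocking theorems from the literature.
The method of~\cite{KRT}, carried over to~\eqref{eq:particles}, would avoid the telescoping sum.
It would still use exponential flocking for the particles and for the kinetic equation, followed by a separate energy estimate and a system of differential inequalities.
Here Lemma~\ref{lem:linear} does the work of both the flocking theorems and the energy estimates.
What remains is the scalar Gr\"onwall lemma and the variance of a sum of independent vectors.

The constant also improves.
Since $K\ell\le D_V/\psi(x_\infty)$ and $x_\infty$ is non-increasing in $K$, it stays bounded as $K\to\infty$, whereas the proof in~\cite{GV} produces a factor exponential in $K$.
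\end{remark}

\begin{remark}[Dependence of the constant on $\psi$]
In~\cite{GV} the function $\psi$ is fixed and the constant is written as a function of $K,D_X,D_V,L_\psi$.
Like ours, it also depends on $\psi$ through~\eqref{eq:constants}, and some such dependence is unavoidable.
Take $d=K=1$, $J=2$, $\psi(r)=(1+r)^{-1}$, $\bX_0=0$, and $\bV_0$ uniform on $\{-1,0,1\}$.
When the two initial velocities are $1$ and $-1$, the gap between the particles solves $\ddot r=-\psi(r)\dot r$, while the gap between the mean-field copies solves $\ddot r=-\frac13(\psi(r/2)+2\psi(r))\dot r$.
The position error is therefore not identically zero.
Replacing $\psi$ by $\varepsilon\psi(\varepsilon\,\cdot)$, with $0<\varepsilon<1$, turns $X_t$ into $X_{\varepsilon t}/\varepsilon$ in both systems.
The error thus becomes arbitrarily large, although $K$ and $\brho_0$ are unchanged and $1$ remains a Lipschitz constant.
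\end{remark}

\section{Auxiliary results}\label{sec:aux}

We treat~\eqref{eq:particles} and~\eqref{eq:meanfield} together by using the Lagrangian form of the dynamics; see for instance~\cite{CCT}.
Let $S$ be a compact metric space of labels with a Borel probability measure $\mu$, and let $B=C(S;\R^d)$ with the supremum norm.
For $X,u\in B$, define $A_Xu\in B$ by
\[
A_Xu(z)=K\int_S\psi\bigl(|X(z)-X(y)|\bigr)\bigl(u(y)-u(z)\bigr)\,\mu(\dd y),
\]
and consider the differential equation in $B\times B$
\begin{equation}\label{eq:lagrange}
\dot X_t=V_t,\qquad \dot V_t=A_{X_t}V_t.
\end{equation}
Its right-hand side is Lipschitz on bounded sets and grows at most linearly, so each initial condition gives a unique global $C^1$ solution.
We use two choices of labels.
\begin{itemize}
\item[(P)] If $S=\{1,\dots,J\}$ and $\mu$ is uniform, then~\eqref{eq:lagrange} is the particle system~\eqref{eq:particles}.
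\item[(M)] If $S=\operatorname{supp}\brho_0$, $\mu=\brho_0$ and $(X_0,V_0)$ is the identity map, then~\eqref{eq:lagrange} is the equation for the flow of~\eqref{eq:meanfield}.
Evaluating its solution at the label $(X^j_0,V^j_0)$ gives $(\bX^j_t,\bV^j_t)$.
\end{itemize}
We measure the spread of $u\in B$ by two seminorms, both of which vanish on constants:
\[
[u]_\infty=\max_{z,z'\in S}|u(z)-u(z')|,\qquad
[u]_2=\biggl(\iint|u(z)-u(z')|^2\,\mu(\dd z)\,\mu(\dd z')\biggr)^{1/2}.
\]

\begin{lemma}[Linear alignment estimate]\label{lem:linear}
Let $t\mapsto X_t,f_t\in B$ and $t\mapsto r(t)\in\R$ be continuous on $[0,\infty)$, with $[X_t]_\infty\le r(t)$.
If $u\in C^1([0,\infty);B)$ solves $\dot u_t=A_{X_t}u_t+f_t$, then for $p\in\{2,\infty\}$ and all $t\ge0$,
\begin{equation}\label{eq:linear}
[u_t]_p+K\int_0^t\psi\bigl(r(s)\bigr)\,[u_s]_p\,\dd s\le[u_0]_p+\int_0^t[f_s]_p\,\dd s.
\end{equation}
\end{lemma}

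The case $p=\infty$, $f=0$ gives everything we need to know about flocking.

\begin{corollary}[Confinement]\label{cor:confinement}
Under Assumption~\ref{ass}, every solution of~\eqref{eq:lagrange} with $[X_0]_\infty\le D_X$ and $[V_0]_\infty\le D_V$ satisfies
\[
\sup_{t\ge0}\,[X_t]_\infty\le x_\infty,\qquad \int_0^\infty[V_t]_\infty\,\dd t\le\ell.
\]
\end{corollary}

\section{Proof of Theorem~\ref{thm:main}: uniform-in-time chaos}\label{sec:proof}

We apply Lemma~\ref{lem:linear} with $p=2$ to the velocity error.
Its source term is controlled by the mean-field velocity diameter, which is integrable in time.
The splitting~\eqref{eq:error} below is the one used in~\cite{KRT}, and a variant of it appears in~\cite{NS}.
The combination $e(t)$ of position and velocity errors comes from the stability proof in~\cite{GV}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\bD(t)$ be the value of $[V_t]_\infty$ in case (M).
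This function is deterministic and continuous.
Almost surely all initial states lie in $\operatorname{supp}\brho_0$, so Corollary~\ref{cor:confinement}, applied in cases (P) and (M), gives
\begin{equation}\label{eq:apriori}
|X^j_t-X^k_t|\le x_\infty,\qquad
|\bV^j_t-\bV^k_t|\le\bD(t),\qquad
\int_0^\infty\bD(t)\,\dd t\le\ell.
\end{equation}
From now on we work in case (P), and regard $X_t,V_t,\bX_t,\bV_t$ as functions of $j\in\{1,\dots,J\}$.
With $\norm u^2=\frac1J\sum_j|u^j|^2$, we have
\begin{equation}\label{eq:variance}
[u]_2=\sqrt2\,\norm{\Delta u}\le\sqrt2\,\norm u.
\end{equation}
The errors $x_t=X_t-\bX_t$ and $v_t=V_t-\bV_t$ vanish at $t=0$, and they satisfy $\dot x_t=v_t$ and
\begin{equation}\label{eq:error}
\dot v_t=A_{X_t}v_t+g_t+\xi_t,\qquad
g_t:=\bigl(A_{X_t}-A_{\bX_t}\bigr)\bV_t,\qquad
\xi_t:=A_{\bX_t}\bV_t-\frac{\dd\bV_t}{\dd t}.
\end{equation}

\medskip\noindent\textbf{Step 1. The sampling error.}
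Fix $j$ and $t$.
Then $\xi^j_t=\frac KJ\sum_k(b-h_k)$, where $b=(H\star\brho_t)(\bX^j_t,\bV^j_t)$ and $h_k=H(\bX^j_t-\bX^k_t,\bV^j_t-\bV^k_t)$.
We have $h_j=0$.
Conditionally on $(\bX^j_t,\bV^j_t)$, the other $h_k$ are independent with mean $b$.
Hence the $J$ terms $b-h_k$ are orthogonal in $L^2$.
Since $|h_k|$ and $|b|$ are at most $\bD(t)$, and a variance is at most the second moment, each term satisfies $\E|b-h_k|^2\le\bD(t)^2$.
Thus $\E\norm{\xi_t}^2\le K^2\bD(t)^2/J$, and Minkowski's integral inequality with~\eqref{eq:apriori} gives
\begin{equation}\label{eq:sampling}
\bigl(\E\,\Xi^2\bigr)^{1/2}\le\frac{K\ell}{\sqrt J},\qquad\text{where }\ \Xi:=\int_0^\infty\norm{\xi_t}\,\dd t.
\end{equation}

\medskip\noindent\textbf{Step 2. A pathwise bound.}
The Lipschitz continuity of $\psi$ and~\eqref{eq:apriori} give $|g^j_t|\le KL_\psi\bD(t)\,\frac1J\sum_k|x^j_t-x^k_t|$.
By the Cauchy--Schwarz inequality,
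\[
\norm{g_t}\le KL_\psi\bD(t)\,[x_t]_2=\sqrt2\,KL_\psi\bD(t)\,\norm{\Delta x_t}.
\]
Apply Lemma~\ref{lem:linear} to~\eqref{eq:error} with $p=2$ and $r\equiv x_\infty$.
Using~\eqref{eq:variance} and $\norm{\Delta x_t}\le\int_0^t\norm{\Delta v_s}\,\dd s$, we find
\[
e(t):=\norm{\Delta v_t}+\alpha\norm{\Delta x_t}
\le\int_0^t\bigl(\norm{\xi_s}+\norm{g_s}\bigr)\,\dd s
\le\Xi+\frac{\sqrt2\,KL_\psi}{\alpha}\int_0^t\bD(s)\,e(s)\,\dd s.
\]
Gr\"onwall's lemma and~\eqref{eq:apriori} yield $\sup_{t\ge0}e(t)\le\Xi\exp(\sqrt2\,KL_\psi\ell/\alpha)$ almost surely.

\medskip\noindent\textbf{Step 3. Conclusion.}
Since $(\norm{\Delta x_t}^2+\norm{\Delta v_t}^2)^{1/2}\le\max\{1,\alpha^{-1}\}\,e(t)$, the last bound and~\eqref{eq:sampling} prove~\eqref{eq:sup}.
By exchangeability the $J$ summands in~\eqref{eq:sup} have the same expectation at each $t$, which gives the first bound in~\eqref{eq:GV}.
The second follows because $(\Delta X_t,\Delta V_t)$ and $(\Delta\bX_t,\Delta\bV_t)$ have laws $\mathcal R^J\rho^J_t$ and $\mathcal R^J\brho_t^{\otimes J}$.
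\end{proof}

\section{Proofs of the auxiliary results}\label{sec:auxproofs}

\subsection{Proof of the linear alignment estimate}

The argument is Doeblin's classical splitting of a Markov kernel, applied to one Euler step; compare~\cite{MT} for diameters.

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
Fix $t$ and put $a(z,y)=K\psi(|X_t(z)-X_t(y)|)$ and $\beta=K\psi(r(t))$, so that $\beta\le a\le K$.
For $0<h<1/K$, the formula
\[
(1-h\beta)\,P(z,\dd y)=h\bigl(a(z,y)-\beta\bigr)\,\mu(\dd y)+\Bigl(1-h\int_Sa(z,w)\,\mu(\dd w)\Bigr)\,\delta_z(\dd y)
\]
defines a Markov kernel $P$, which preserves $\mu$ because $a$ is symmetric.
Write $Pu(z)=\int u(y)\,P(z,\dd y)$.
By Jensen's inequality,
\[
|Pu(z)-Pu(z')|^2\le\iint|u(y)-u(y')|^2\,P(z,\dd y)\,P(z',\dd y').
\]
Maximizing over $(z,z')$, or integrating against $\mu\otimes\mu$, gives $[Pu]_p\le[u]_p$ for $p=\infty$ and $p=2$, respectively.
By the equation for $u$ and the definition of $P$, as $h\downarrow0$ we have in $B$
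\[
u_{t+h}=u_t+hA_{X_t}u_t+hf_t+o(h)=(1-h\beta)\,Pu_t+h\beta\int_Su_t\,\dd\mu+hf_t+o(h).
\]
The seminorm vanishes on the constant term, so $[u_{t+h}]_p\le(1-h\beta)[u_t]_p+h[f_t]_p+o(h)$.
The locally Lipschitz function $t\mapsto[u_t]_p$ therefore has derivative at most $-K\psi(r(t))[u_t]_p+[f_t]_p$ almost everywhere.
Integration gives~\eqref{eq:linear}.
\end{proof}

\subsection{Proof of the confinement estimate}

The substitution below is an integrated form of the Lyapunov argument of Ha and Liu~\cite{HL}.

\begin{proof}[Proof of Corollary~\ref{cor:confinement}]
Let $r(t)=D_X+\int_0^t[V_s]_\infty\,\dd s$, so that $[X_t]_\infty\le r(t)$.
Lemma~\ref{lem:linear} with $u=V$, $f=0$ and $p=\infty$ gives
\[
K\int_{D_X}^{r(t)}\psi(s)\,\dd s=K\int_0^t\psi\bigl(r(s)\bigr)\,[V_s]_\infty\,\dd s\le D_V=K\int_{D_X}^{x_\infty}\psi(s)\,\dd s.
\]
As $\psi>0$, it follows that $r(t)\le x_\infty$ for all $t$, which proves both claims.
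\end{proof}

\end{document}
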